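\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theo}{Theorem}
\newtheorem{Lem}[Theo]{Lemma}
\newtheorem{Cor}[Theo]{Corollary}
\newtheorem{prop}[Theo]{Proposition}

\newcommand{\calN}{\mathcal{N}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Zero-sum free sequences]{The box principle and zero-sum free sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bhowmik, Halupczok and Schlage-Puchta showed that, for fixed $k$, $\ell$ and
$\delta$, the integers $n$ co-prime to $k$ for which the Davenport constant of
$\Z_k^\ell\oplus\Z_n$ exceeds $kn+\delta$ are described, up to finitely many
exceptions, by a computable condition on a greatest common divisor. We give a
short proof, based on one count of subsums and on Dirichlet's box principle.

The proof does not need $n$ to be co-prime to $k$, and it gives a bound for the
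exceptions which is singly exponential in a power of $k^\ell$ and independent
of $\delta$.
\end{abstract}

\maketitle

MSC-Index 11B50, 20K01

\section{Introduction and Results}

A sequence in a finite abelian group $G$ is called zero-sum free if none of its
non-empty subsequences adds up to $0$. The Davenport constant $D(G)$ is one more
than the greatest length of such a sequence. When $G$ is the class group of a
number field, $D(G)$ is the largest number of prime ideal factors of an
irreducible integer; see \cite{GHK} for this side of the subject.

As the order of the terms plays no role, we work with multi-sets, and write
$\{a^m\}$ for $m$ copies of $a$. Copies are regarded as distinguishable when we
speak of inclusion or disjointness, and $\sigma(X)$ denotes the sum of the
elements of $X$.

If $G=\Z_{n_1}\oplus\dots\oplus\Z_{n_r}$ with $n_1|\dots|n_r$, then taking the
$i$-th generator $n_i-1$ times shows that $D(G)\ge M(G):=1+\sum_i(n_i-1)$.
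Equality holds for $p$-groups and for groups of rank at most two, but not in
general. Upper bounds usually come from the inductive method: one cuts a
multi-set into pieces whose sums lie in a subgroup, and then studies these sums.
By refining this method, Bhowmik, Halupczok and Schlage-Puchta obtained the
following result, which is the main theorem of \cite{BHS}.

\begin{Theo}\label{thm:decidable}
For integers $k\ge2$, $\ell\ge1$ and $\delta$, put
\[
\calN:=\{n\in\N\mid (n,k)=1,\ D(\Z_k^\ell\oplus\Z_n)>kn+\delta\}.
\]
If $\calN$ is infinite, then there are a positive integer $d$ and a set $\calT$
of divisors of $d$, with $1\in\calT$, such that the symmetric difference of
$\calN$ and
\[
\calN':=\{n\in\N\mid (n,d)\in\calT\}
\]
is finite.

Moreover, there is an algorithm with input $k,\ell,\delta$ which decides whether
$\calN$ is finite. It lists $\calN$ in that case, and otherwise returns $d$,
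$\calT$ and the symmetric difference.
\end{Theo}

For $(n,k)=1$ we have $M(\Z_k^\ell\oplus\Z_n)=kn+(\ell-1)(k-1)$. This gives the
application made in \cite{BHS}.

\begin{Cor}
Given $k$ and $\ell$, one can decide whether $D(G)=M(G)$ holds for all groups
$G=\Z_k^\ell\oplus\Z_n$ with $(n,k)=1$.
\end{Cor}

The purpose of this note is to give a simpler proof of
Theorem~\ref{thm:decidable}. (The second result of \cite{BHS}, on
$\Z_3\oplus\Z_{3n}^2$, is independent of it and is not treated here.) We deduce
the theorem from the following monotonicity statement, in which neither $\delta$
nor co-primality appears.

\begin{Theo}\label{thm:monotone}
Let $k\ge2$, and let $H$ be a finite abelian group with $kH=0$. Put
$e(n):=D(H\oplus\Z_{kn})-kn$ and
\[
q:=k|H|,\qquad L:=(8kq)^{4kq},\qquad n_0:=6qL,\qquad d:=L!.
\]
If $m,n\ge n_0$ and $(m,d)$ divides $n$, then $e(m)\ge e(n)$. In particular, for
$n\ge n_0$ the value $e(n)$ depends only on $(n,d)$.
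\end{Theo}

Like the proof in \cite{BHS}, ours first reduces to multi-sets in which all but
boundedly many elements are equal. In \cite{BHS} this requires a comparison of
all large systems of disjoint zero-sums in $\Z_k^\ell$, together with the
multiplicity theorem of Bovey, Erd\H os and Niven \cite{BEN}. A description of
the large zero-sum free multi-sets in $\Z_n$ then turns the problem into
finitely many linear systems, which are analysed by the Smith normal form. Here
a single system, chosen greedily, suffices for the reduction. After that, an
explicit formula carries a zero-sum free multi-set from one modulus to another,
so that no linear system has to be solved. Apart from the basic structure theory
of finite abelian groups, the proofs of both theorems are self-contained.

Several ingredients have earlier sources. The count of nested subsums in
Lemma~\ref{Lem:reduce} is the classical argument behind the theorem of
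\cite{BEN}. Exchanging elements between blocks and replacing blocks by copies of
one element are adapted from steps (3.3) and (3.4) of \cite{BHS}. A related
replacement was used by Lev \cite{Lev}, in a more general setting, to make all
but $O(\sqrt{|A|})$ elements of a multi-set $A$ equal.
Lemma~\ref{Lem:box} is a form of the rectification argument familiar in additive
number theory; see Bilu, Lev and Ruzsa \cite{BLR}. Our contribution is to apply
the count directly to blocks, and to use rectification to compare different
moduli.

Multiplicities in long minimal zero-sum sequences over groups of large exponent
were also studied by Schmid \cite{Schmid}. For $k=2$ and large $n$, the value
$e(n)$ was determined by Chen and Savchev \cite{CS} when $H=\Z_2^4$, and by Zhao
\cite{Zhao} when $H=\Z_2^5$. We know of no earlier proof of
Theorem~\ref{thm:decidable} other than the original one.

\section{Auxiliary results}

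We keep the notation of Theorem~\ref{thm:monotone}, and put
\[
G_n:=H\oplus\Z_{kn},\qquad c:=3kq.
\]
The group $G_n$ has exponent $kn$, and its subgroup $kG_n$ has order $n$ and
index $q$. Since $\{(0,1)^{kn-1}\}$ is zero-sum free, $D(G_n)\ge kn$.

\begin{Lem}\label{Lem:reduce}
For $n\ge6q$, the group $G_n$ contains a zero-sum free multi-set of cardinality
$D(G_n)-1$ which has the form $\{(0,1)^{kn-c}\}\cup B$ with $1\le|B|\le4kq$.
\end{Lem}

\begin{proof}
Let $A$ be zero-sum free with $|A|=D(G_n)-1\ge kn-1$. By a \emph{block} we mean
$k$ elements of $A$ lying in one coset of $kG_n$. The sum of a block belongs to
$kG_n$.

(1) \emph{Almost all of $A$ splits into blocks with a common sum.}
As long as possible, remove from $A$ two disjoint blocks $X_i,Y_i$ with
$\sigma(X_i)\ne\sigma(Y_i)$. Suppose this happens $t$ times, and call the
remainder $R$. Then any two disjoint blocks in $R$ have the same sum. Choose a
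maximal system $Z_1,\dots,Z_s$ of disjoint blocks in $R$. At most $k-1$ elements
of each coset are left over, so
\begin{equation}\label{eq:size}
kn-1\le|A|\le k(2t+s)+(k-1)q,
\end{equation}
and hence $2t+s\ge n-q$.

Put $P_i:=X_1\cup Y_1\cup\dots\cup X_i\cup Y_i$, with $P_0=\emptyset$, and
consider the $3t+s$ multi-sets
\begin{gather*}
P_{i-1}\cup X_i,\quad P_{i-1}\cup Y_i,\quad P_i\qquad(1\le i\le t),\\
P_t\cup Z_1\cup\dots\cup Z_j\qquad(1\le j\le s).
\end{gather*}
Their sums are distinct. For $P_{i-1}\cup X_i$ and $P_{i-1}\cup Y_i$ this holds
by construction. In every other pair one member properly contains the other, and
equal sums would give a zero-sum in $A$. All these sums lie in $kG_n$, so
$3t+s\le n$. Thus $|A|\le kn+kq$ by \eqref{eq:size}, and
\[
s=3(2t+s)-2(3t+s)\ge n-3q\ge n/2\ge3q.
\]

(2) \emph{One of the blocks is constant.}
As $s>q$, two of the $Z_j$, say $Z_1$ and $Z_2$, lie in the same coset. Fix
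$g\in Z_2$. Replacing any $a\in Z_1$ by $g$ gives a block in $R$ disjoint from
$Z_3$. Hence
\[
\sigma(Z_1)-a+g=\sigma(Z_3)=\sigma(Z_1),
\]
that is, $a=g$. So $Z_1=\{g^k\}$, and every $Z_j$ has sum $kg$.

(3) \emph{All the blocks $Z_j$ can be made constant.}
Let $A'$ arise from $A$ by replacing $Z_1\cup\dots\cup Z_s$ with $\{g^{ks}\}$.
Each of $g,2g,\dots,ksg$ is the sum of a non-empty part of $Z_1$ and some
(possibly none) of the blocks $Z_2,\dots,Z_s$. Every non-empty subsum of $A'$ is
therefore a non-empty subsum of $A$, and $A'$ is zero-sum free.

In particular, the order of $g$ exceeds $ks\ge kn/2$, so it equals the exponent
$kn$. An element of maximal order generates a direct summand, and by the
uniqueness part of the structure theorem the complement is isomorphic to $H$.
After applying an automorphism of $G_n$ we may thus assume $g=(0,1)$. Now $A'$
contains $(0,1)$ at least $ks\ge kn-c$ times. Removing $kn-c$ copies leaves a
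multi-set $B$ with $c-1\le|B|\le kq+c=4kq$.
\end{proof}

For a tuple $(x_1,\dots,x_r)$ and $I\subseteq\{1,\dots,r\}$, we abbreviate
$\sum_{j\in I}x_j$ to $x_I$.

\begin{Lem}\label{Lem:box}
Let $r\ge1$, let $x_1,\dots,x_r$ be integers, and let $N\ge2c(2r)^r$. Then there
are integers $\Delta,w_1,\dots,w_r$ with $1\le\Delta\le(2r)^r$ such that,
whenever $x_I=b+Nz$ with integers $z$ and $0\le b\le c$, we have $w_I=\Delta z$.
\end{Lem}

\begin{proof}
Cut $[0,1)^r$ into $(2r)^r$ half-open cubes of side $\frac1{2r}$. Taken modulo
$1$, two of the points $\frac iN(x_1,\dots,x_r)$, $0\le i\le(2r)^r$, fall into
the same cube. Subtracting them, we find integers $1\le\Delta\le(2r)^r$ and
$w_j$ with $|w_j-\Delta x_j/N|<\frac1{2r}$ for all $j$. If $x_I=b+Nz$ as in the
statement, then
\[
|w_I-\Delta z|\le\Big|w_I-\frac{\Delta x_I}N\Big|+\frac{\Delta b}N
<\frac12+\frac12 .
\]
The left hand side is an integer, so it vanishes.
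\end{proof}

\section{Proof of Theorems~\ref{thm:decidable} and~\ref{thm:monotone}}

\begin{proof}[Proof of Theorem~\ref{thm:monotone}]
Let $n\ge n_0$, and take $B$ from Lemma~\ref{Lem:reduce}. Write
$B=\{(h_1,x_1),\dots,(h_r,x_r)\}$ with $h_j\in H$ and integer representatives
$x_j$. Note that $r-c=e(n)-1$.

The copies of $(0,1)$ supply the subsums $(0,0),(0,1),\dots,(0,kn-c)$. Hence
$\{(0,1)^{kn-c}\}\cup B$ being zero-sum free is equivalent to the following
condition:

\medskip
\noindent($*$) For each non-empty $I$ with $h_I=0$, the integer $x_I$ is
congruent modulo $kn$ to one of $1,\dots,c-1$.
\medskip

Since $(2r)^r\le L$ and $kn\ge2cL$, we can apply Lemma~\ref{Lem:box} with $N=kn$
to obtain $\Delta\le L$ and $w_1,\dots,w_r$. We claim that
\begin{equation}\label{eq:transfer}
e(m)\ge e(n)\quad\text{for every $m\ge3q$ such that $(m,\Delta)$ divides $n$.}
\end{equation}
For such an $m$ there is an integer $v$ with $v\Delta\equiv n\pmod m$. Put
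\[
y_j:=x_j-kvw_j\qquad(1\le j\le r).
\]
Let $I$ be non-empty with $h_I=0$. By ($*$) we have $x_I=b+knz$ with
$1\le b\le c-1$ and $z\in\Z$. Then $w_I=\Delta z$, and
\[
y_I=b+k(n-v\Delta)z\equiv b\pmod{km}.
\]
So ($*$) holds with $y_j$ and $m$ in place of $x_j$ and $n$. As $km\ge c$, this
means that
\[
\{(0,1)^{km-c},(h_1,y_1),\dots,(h_r,y_r)\}
\]
is zero-sum free in $G_m$. It has $km+e(n)-1$ elements, which proves
\eqref{eq:transfer}.

Since $\Delta$ divides $d=L!$, the first assertion of the theorem follows from
\eqref{eq:transfer}. If $m,n\ge n_0$ and $(m,d)=(n,d)$, it applies in both
directions and gives $e(m)=e(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decidable}]
Apply Theorem~\ref{thm:monotone} with $H=\Z_k^{\ell-1}$, so that
$G_n\cong\Z_k^\ell\oplus\Z_n$ whenever $(n,k)=1$. For each positive divisor
$\tau$ of $d$, the number $m_\tau:=\tau+dn_0$ satisfies $m_\tau\ge n_0$ and
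$(m_\tau,d)=\tau$. Let $\calT$ be the set of those $\tau$ for which $(\tau,k)=1$
and $e(m_\tau)>\delta$.

Because $k$ divides $d$, an integer $n$ is co-prime to $k$ if and only if
$(n,d)$ is. By Theorem~\ref{thm:monotone}, therefore,
\[
n\in\calN\iff(n,d)\in\calT\qquad\text{for all }n\ge n_0.
\]
If $\calT$ is empty, then $\calN\subseteq[1,n_0)$. If $\calT$ contains some
$\tau$, then Theorem~\ref{thm:monotone} gives $e(m_1)\ge e(m_\tau)>\delta$, so
$1\in\calT$. In this case $\calN$ is infinite, and it agrees with $\calN'$ from
$n_0$ onwards.

The algorithm computes $n_0$ and $d$, and then finds the finitely many values
$e(n)$ for $n<n_0$ and $e(m_\tau)$ for $\tau|d$. This can be done by exhaustive
search, since $D(G)\le|G|$. These values determine $\calT$ and
$\calN\cap[1,n_0)$, and with them the whole of the required output.
\end{proof}

\subsection{Computation of the bounds}

The algorithm is far too slow for practical use, and we have not tried to keep
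$d$ small. The proof does, however, improve the known bound for the first
counter-example. In \cite{BHS} the least element of a non-empty $\calN$ is
bounded by $2^{2^{C(k^{\ell+1}+\delta)}}$, with an absolute constant $C$, and by
$6\ell(7k^{\ell+1}+\delta)\log k\delta$ if $\calN$ is infinite. We save one
exponential in the first bound, and remove $\delta$ from both.

\begin{prop}
Let $\calN$ be as in Theorem~\ref{thm:decidable}. If $\calN$ is finite, then all
its elements are smaller than $6k^\ell(8k^{\ell+1})^{4k^{\ell+1}}$. If $\calN$
is infinite, then its least element is $O(\ell k^{\ell+1}\log k)$, with an
absolute implied constant.
\end{prop}

\begin{proof}
Here $q=k^\ell$, so the first bound is just $n_0$. Suppose that $\calN$ is
infinite, and pick $n\in\calN$ with $n\ge n_0$. By \eqref{eq:transfer} there is
some $\Delta\le L$ such that $\calN$ contains every $m\ge3q$ co-prime to
$k\Delta$. Chebyshev's estimates provide an absolute constant $\gamma>0$ such
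that, for all $z\ge1$, the product of the primes in $[z,2z]$ is at least
$\exp(\gamma z)$. For $z=3q+\gamma^{-1}\log(kL)$ this product exceeds $k\Delta$.
One of these primes therefore does not divide $k\Delta$, and so lies in $\calN$.
Finally, $2z=O(\ell k^{\ell+1}\log k)$.
\end{proof}

\end{document}
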